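# Beating the factor 2 for machine scheduling with matroid-constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing the makespan on $m$ identical machines is a basic problem of combinatorial optimization. Grage, Jansen and Klein gave an EPTAS for the variant in which the jobs are partitioned into bags and no machine may take two jobs from one bag. We study the more general problem in which the jobs on each machine must be independent in a matroid. The best known ratio for it is $2-1/m$, due to Bérczi, Liu, Reis and Tarnawski.

We give a deterministic $(5/3+\epsilon)$-approximation for all matroids and any number of machines. For every fixed $m$ we give a deterministic PTAS, and we show that there is no FPTAS in the oracle model. When $m$ is part of the input, we also obtain an EPTAS for matroids of bounded rank and a randomized PTAS for gammoids, which include laminar and transversal matroids. Our algorithm for bounded rank carries over the idea behind the EPTAS for bags: treat a constant number of priority objects exactly and repair everything else by swaps.

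## 1 Introduction

In *makespan minimization* we are given a set $J$ of $n$ jobs with processing times $p_j\ge0$ and $m$ identical machines. The load of a machine is the total processing time assigned to it, and the largest load, called the makespan, is to be minimized. The problem is strongly NP-hard, so most work on it concerns approximation.

A *polynomial-time approximation scheme* (PTAS) computes, for each fixed $\epsilon>0$, a solution of value at most $(1+\epsilon)OPT$ in time polynomial in the input size $|I|$. It is an *EPTAS* if its running time is $f(1/\epsilon)\cdot|I|^{O(1)}$, and an *FPTAS* if $f$ is a polynomial. Makespan minimization has a PTAS [13] and an EPTAS [14].

A common extension forbids certain jobs to share a machine. With *bag-constraints*, the jobs are partitioned into bags and each machine takes at most one job per bag. Das and Wiese [8] gave a PTAS for this problem, and Grage, Jansen and Klein [12] improved it to an EPTAS. The admissible job sets here form a partition matroid, which suggests allowing an arbitrary matroid.

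### 1.1 Machine scheduling with matroid-constraints

Many placement rules cannot be expressed by bags. Limits on groups and subgroups of jobs give a laminar matroid. If every job needs one of several devices, and each machine has one device of each kind, we get a transversal matroid. Splitting a network into forests of similar length gives a graphic matroid.

In *machine scheduling with matroid-constraints* we are additionally given a matroid $M$ on $J$, by an independence oracle. A *schedule* is a partition of $J$ into $m$ independent sets, and we minimize the makespan.

Problems of this kind were studied by Burkard and Yao [5] and by Kawase, Kimura, Makino and Sumita [15], and for two spanning trees by Bang-Jensen, Gonçalves and Gørtz [2]. Recently Bérczi, Liu, Reis and Tarnawski [3], building on Akrami, Liu, Raj and Végh [1], gave a $(2-1/m)$-approximation for all matroids. To our knowledge this is the best ratio known, even for fixed $m$. For matroids given by a matrix and fixed $m$, a randomized scheme follows from the algebraic methods of [6, 19]. The schemes for budgeted matroid intersection [4, 7] do not apply: they return common independent sets rather than bases, which here means leaving jobs unscheduled.

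The main difficulty is that tiny jobs cannot be placed greedily, or by rounding a linear program. Arrange kinds of devices on a ring, each needed by $m-1$ jobs, and between any two neighbouring kinds put one more job that can use either. In every schedule, all of these jobs use their left device or all use their right device. So many tiny jobs can hide one global decision, and a fractional solution can mix its two outcomes. Moreover, the exact problem behind this, finding a common base of two matroids with prescribed weight, needs exponentially many oracle queries [10].

We show that a near-optimal solution has a constant number of *priority elements* that fix all global decisions. Once these are guessed, any solution that respects them can be repaired by exchanges of small total weight. For bounded rank we follow the idea of Grage, Jansen and Klein. They respect a constant number of *priority bags* exactly and repair the conflicts of the other bags by swapping jobs. A general matroid has no bags, so we use *priority flats* instead. For gammoids we repair by swapping jobs of equal size.

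**Theorem 1.** *For every fixed $\epsilon>0$ there is a deterministic polynomial-time $(5/3+\epsilon)$-approximation for machine scheduling with matroid-constraints.*

**Theorem 2.** *For every fixed $m$ the problem has a deterministic PTAS. Already for $m=2$ it has no deterministic FPTAS in the oracle model.*

**Theorem 3.** *Let $m$ be part of the input.*

1. *For matroids of rank $r$, a $(1+\epsilon)$-approximation can be computed deterministically in time $f(r,1/\epsilon)\cdot|I|^{O(1)}$.*
2. *For gammoids, given by their digraph, there is a randomized PTAS.*

We do not obtain a PTAS for arbitrary matroids when both $m$ and the rank are unbounded.

Section 2 contains the preprocessing and the known tools. Section 3 introduces priority elements and proves Theorem 2. Section 4 uses them to prove Theorem 1, and Section 5 proves Theorem 3. The longer proofs are in the appendix.

## 2 Preliminaries

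We assume that $m\le n$, that $1/\epsilon\ge2$ is an integer, and that a schedule exists. The last condition can be tested by matroid partitioning. Losses of $O(\epsilon)$ are removed by rescaling $\epsilon$. We write $p(X)=\sum_{j\in X}p_j$, and use the same notation for other weights. Standard facts on matroids can be found in [20].

### 2.1 Classification of jobs

Let $\Lambda=\max\{\max_jp_j,\;p(J)/m\}$. Then $\Lambda\le OPT\le2\Lambda$ by [3]. We try the values $(1+\epsilon)^i\Lambda$ in this range and the next one above it, and keep the best schedule found. After scaling we may therefore assume $OPT\le1\le(1+\epsilon)OPT$. In particular, $p_j\le1$ and $p(J)\le m$.

In Section 4 a job is *huge* if $p_j>2/3$ and *small* if $p_j\le1/3$. In Section 5.2 a job is *large* if $p_j>\epsilon$ and *tiny* otherwise.

### 2.2 Instance transformation and exchanges

Let $r$ be the rank of $M$. As in [3], add $mr-n$ filler-jobs of size $0$. Call a set independent if it has at most $r$ jobs and its original jobs are independent in $M$. This is again a matroid of rank $r$, the achievable loads are unchanged, and every schedule now consists of $m$ bases. Except in Section 5.2 we work with this instance.

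We use two known results.

**Lemma 1** (weighted equitability [3, Theorem 1]). *Suppose the ground set of a matroid is a disjoint union of $k$ bases, and let $\omega\ge0$ be weights. In polynomial time one can find a partition into $k$ bases whose weights differ by at most $\max_e\omega(e)$.*

**Lemma 2** (symmetric exchange, see [20]). *For disjoint bases $B,B'$ and $x\in B$ there is a $y\in B'$ such that $B-x+y$ and $B'-y+x$ are bases.*

Now let $B$ be a common base of two matroids $N_1,N_2$ on a set $E$. The *exchange graph* $G(B)$ has vertex set $E$. For $y\in B$ and $x\notin B$, it has the arc $y\to x$ if $B-y+x$ is a base of $N_1$, and the arc $x\to y$ if it is a base of $N_2$.

We identify a directed cycle with its vertex set. A cycle $C$ is *exchangeable* if $B\triangle C$ is a common base. The following facts come from the theory of weighted matroid intersection [20, Chapter 41].

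**Lemma 3.**

1. *If $B'$ is a common base, then $B\triangle B'$ is a disjoint union of cycles of $G(B)$.*
2. *An inclusion-minimal cycle through a given vertex is exchangeable.*
3. *For any $c:E\to\mathbb R$, an inclusion-minimal cycle with $c(C)>0$ is exchangeable.*

## 3 Priority elements

The following theorem is our main tool. It approximates all weight vectors of common bases at once.

**Theorem 4.** *Fix $d\in\mathbb N$ and $\epsilon>0$. Given independence oracles for two matroids on $E$ that have a common base, and vectors $w(e)\in\mathbb Q^d$, one can compute in deterministic polynomial time a list of common bases with the following property. For every common base $B^*$, the list contains a base $B$ with*
$$\|w(B)-w(B^*)\|_2\le\epsilon\sum_{e\in E}\|w(e)\|_1 .$$

Scale the vectors so that $\sum_e\|w(e)\|_1=1/2$. Set $L=d|E|/\epsilon$ and round all coordinates towards zero to multiples of $1/L$. This changes each difference $w(B)-w(B^*)$ by at most $\epsilon$.

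Define the *mass* of an element as $\mu(e)=\|w(e)\|_1+1/L$. Then $\mu(E)\le1$. The mass of a path is the total mass of its vertices, including both ends. A single vertex counts as a path.

**Definition 1.** Let $Z\subseteq E$. Two common bases $B,B'$ *agree on $Z$* if $B\cap Z=B'\cap Z$. The *components* of $(B,Z)$ are the strongly connected components of $G(B)-Z$. We set
$$\Phi(B,Z)=\sum_{K\text{ component}}\mu(K)^2 .$$
We let $\operatorname{diam}(B,Z)$ be the least number $D$ such that, for all $s,t$ in the same component, $G(B)-Z$ has an $s$–$t$ path of mass at most $D$.

Note that $0\le\Phi\le1$, and that enlarging $Z$ never increases $\Phi$.

### 3.1 Choosing the priority elements

A component of large diameter corresponds to a global decision like the one in the ring of devices. The diameter depends on the base, but the components do not.

**Lemma 4.** *If $B$ and $B'$ agree on $Z$, then $(B,Z)$ and $(B',Z)$ have the same components. Hence $\Phi(B,Z)=\Phi(B',Z)$.*

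A component of large diameter can be cut by fixing a few elements. The proof is by region growing in the style of Leighton and Rao [17].

**Lemma 5.** *If $\operatorname{diam}(B,Z)>\eta$, there is a set $Z'\subseteq E\setminus Z$ with $|Z'|\le3/\eta$ and $\Phi(B,Z\cup Z')\le\Phi(B,Z)-\eta^2/9$.*

We want to apply this until every base that respects the fixed elements has small diameter. The obstacle is that the lemma fixes $Z'$ according to $B$, which may contradict the solution $B^*$ that we are looking for. We therefore move $B^*$ towards $B$, one element of $Z'$ at a time. Either every move is light, or the modified $B^*$ has a large diameter itself and provides a cut of its own. In both cases $\Phi$ drops by enough to pay for the moves.

**Lemma 6.** *For all $\epsilon,\eta\in(0,1)$ there is a constant $z_0=z_0(\epsilon,\eta)$ with the following property. For every common base $B^*$ there are a common base $B^\circ$ and a set $Z$ with $|Z|\le z_0$ such that*

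1. *$\mu(B^\circ\triangle B^*)\le\epsilon$, and*
2. *every common base $B$ that agrees with $B^\circ$ on $Z$ has $\operatorname{diam}(B,Z)\le\eta$.*

We call the members of $Z$ *priority elements*. They are the only elements that the algorithm guesses.

### 3.2 Non-priority elements

Set $\gamma=\epsilon^2/4$ and $\eta=\gamma^2/2$. When the diameter is small, every long exchange cycle can be cut into short paths, and each of these can be closed up at little cost. So a base that is far from the target weight can always be improved by a light exchange.

**Lemma 7.** *Let $B$ and $B^\circ$ agree on $Z$ and let $b=w(B^\circ)$. Suppose that $\operatorname{diam}(B,Z)\le\eta$ and $\|b-w(B)\|_2\ge\epsilon$. Given $B$, $Z$ and $b$, we can compute in polynomial time a common base $B'$ that agrees with $B$ on $Z$ and satisfies*
$$\|b-w(B')\|_2^2\le\|b-w(B)\|_2^2-\gamma/L .$$

*Proof of Theorem 4.* Enumerate all sets $Y\subseteq Z\subseteq E$ with $|Z|\le z_0$, and all targets $b\in[-1,1]^d$ whose coordinates are multiples of $1/L$. For each choice, use matroid intersection to find a common base $B$ with $B\cap Z=Y$, if there is one. Apply the procedure of Lemma 7 as long as it achieves the stated decrease, which is at most $O(dL/\gamma)$ times. Add the final base to the list.

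Given $B^*$, take $B^\circ$ and $Z$ from Lemma 6, and consider the choice $Y=B^\circ\cap Z$, $b=w(B^\circ)$. Every base in this run has diameter at most $\eta$, so the run ends within distance $\epsilon$ of $b$. Passing from $B^*$ to $B^\circ$ costs at most $\epsilon$, and so does the rounding. The total error is at most $3\epsilon$, and rescaling $\epsilon$ finishes the proof. ∎

### 3.3 A fixed number of machines

Let $E=J\times\{1,\dots,m\}$. Let $N_1$ be the partition matroid that allows one pair per job, and let $N_2$ be the direct sum of $m$ copies of $M$. The common bases are exactly the schedules.

Let $w(j,i)$ be $p_j$ times the $i$-th unit vector of $\mathbb Q^m$. Then $w(B)$ is the vector of loads, and $\sum_e\|w(e)\|_1=m\,p(J)\le m^2$. By Theorem 4 with accuracy $\epsilon/m^2$, the list contains a schedule of makespan at most $OPT+\epsilon$. This is the PTAS of Theorem 2.

The second part of Theorem 2 follows by adapting the hidden-set construction of Doron-Arad, Kulik and Shachnai [10].

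**Lemma 8.** *For $m=2$, every deterministic $(1+1/n^2)$-approximation makes $2^{\Omega(n)}$ oracle queries on some instances with processing times $1,\dots,n$.*

## 4 Huge jobs

Now let $m$ be arbitrary. Lemma 1 gives a makespan of at most $1+\max_jp_j$, so only the huge jobs prevent the ratio $5/3$. Let $H$ be the set of huge jobs and let $k=|H|$. In an optimal schedule they lie on $k$ different machines, and all other jobs on these machines are small.

We proceed in two steps. First we divide the jobs between these $k$ machines and the other $m-k$, controlling only the average load of each group. Then we balance each group by swaps.

### 4.1 Dividing the jobs

**Definition 2.** A set $A$ of small jobs is a *split* if there is a schedule in which the huge jobs lie on $k$ different machines and $A$ is the set of all other jobs on these machines.

Splits are the common bases of two matroids. If both groups contain a constant fraction of the machines, the additive error of Theorem 4 is small enough for both. Otherwise it suffices to optimize for the smaller group.

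**Lemma 9.** *In polynomial time we can compute a split $A$, together with a schedule as in Definition 2, such that*
$$p(H\cup A)\le(1+\epsilon)k\qquad\text{and}\qquad p\bigl(J\setminus(H\cup A)\bigr)\le(1+\epsilon)(m-k).$$

### 4.2 Balancing the groups

Lemma 1 handles the machines without a huge job. On the other machines it could put two huge jobs together. We shrink the huge jobs before applying it, and repair such a conflict with one swap.

**Lemma 10.** *Let $B,B'$ be disjoint bases, each consisting of one huge job and small jobs. In polynomial time we can repartition $B\cup B'$ into two bases that each contain one huge job and whose loads differ by at most $2/3$.*

*Proof of Theorem 1.* Start with the schedule of Lemma 9, and apply Lemma 1 to the $m-k$ machines without a huge job. Their average load is at most $1+\epsilon$ and their jobs have size at most $2/3$. So each of them ends with load at most $5/3+\epsilon$.

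Among the other $k$ machines, take the most and the least loaded one. As long as their loads differ by more than $2/3+\epsilon$, apply Lemma 10 to them. Each step lowers the sum of the squared loads by at least
$$\tfrac12\bigl((2/3+\epsilon)^2-(2/3)^2\bigr)\ge2\epsilon/3 .$$
This sum is at most $m^2$, so there are $O(m^2/\epsilon)$ steps. The least load in the group is at most $1+\epsilon$, so in the end every load is at most $5/3+2\epsilon$. ∎

## 5 Patterns

For the two classes of Theorem 3 we can control the *pattern* of every machine, that is, the multiset of its rounded job sizes. As in [12], we first prescribe only what kind of job goes into each slot, and then remove conflicts by swapping jobs of equal size.

### 5.1 Matroids of bounded rank

Round all processing times down to multiples of $\epsilon/r$. This leaves at most $q=r/\epsilon+1$ sizes and changes each load by at most $\epsilon$. Call a machine *overloaded* if its rounded load exceeds $1$. An optimal schedule has no overloaded machine.

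Fix any schedule. For a job $f$, let $R(f)$ be the closure of the other jobs on its machine. Then $f\notin R(f)$, and a job $e$ from another machine can take the place of $f$ exactly if $e\notin R(f)$.

**Definition 3.** Let $F$ be a flat. If $F$ has rank $1$, its *pieces* are its single jobs. If it has larger rank, its pieces are the flats properly contained in it. For $e\in F$ let
$$D(e,F)=\{f\in F:\ f\text{ has the same size as }e,\ e\notin R(f)\}.$$
We call $e$ *$N$-swappable in $F$* if $D(e,F)$ cannot be covered by $N$ pieces of $F$.

Such a job can be traded for an equally large job in general position in $F$. By Noetherian induction, a constant number of *priority flats* makes all but a constant number of jobs swappable.

**Lemma 11.** *Fix a computable non-decreasing function $N\ge2$. In time $f(r,q)\cdot|I|^{O(1)}$ we can compute a number $k\le k_0(r,q)$, a partition of $J$ into at most $k$ classes, and a flat $F_C\supseteq C$ for each class $C$. The jobs of a class have equal size, and one of the following holds for each class:*

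1. *$C$ consists of a single job, called a priority job, and $F_C$ is its closure.*
2. *Every job of $C$ is $N(k)$-swappable in $F_C$.*

We now treat each job as an anonymous element of its flat. This gives an integer program of constant dimension, in which an improving step changes only a constant number of machines. Swaps turn this step into a real schedule. Moves of bounded size for matroids of fixed rank also appear, for a different purpose, in work of Lasoń [16].

**Lemma 12.** *Given a schedule with an overloaded machine, we can find one with fewer overloaded machines in time $f(r,q)\cdot|I|^{O(1)}$.*

At most $m$ applications give a makespan of at most $1+\epsilon$. This proves the first part of Theorem 3.

### 5.2 Gammoids

A *gammoid* is given by a digraph with a set of sinks, in which the jobs are vertices. A set of jobs is independent if it can be linked to the sinks by vertex-disjoint paths. Partition, laminar and transversal matroids are gammoids.

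We use only two properties of gammoids. First, a matrix representing a gammoid can be computed in randomized polynomial time [18]. Second, gammoids are *strongly base orderable* [20, Chapter 42]: any two bases have a bijection along which every subset can be exchanged.

The first property lets us prescribe totals exactly, by the method of Camerini, Galbiati and Maffioli [6].

**Lemma 13.** *Fix $d$. Let $M$ be given by a matrix, let $u(j,i)\in\{0,\dots,n\}^d$ for all jobs $j$ and machines $i$, and let $U\in\mathbb Z^d$. If some schedule $\sigma$ has $\sum_ju(j,\sigma(j))=U$, a randomized polynomial-time algorithm finds one with high probability.*

Round the large jobs down to multiples of $\epsilon^2$, and give each tiny job the integer *weight* $\lfloor p_jn/\epsilon\rfloor\le n$. Here a pattern $\pi$ lists only the large jobs, of which there are at most $1/\epsilon$. So there are constantly many patterns. Let $\ell(\pi)$ be the total rounded size of $\pi$.

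Group the machines of an optimal schedule by pattern. For each $\pi$, guess the number $z_\pi$ of machines in the group and the total weight $S_\pi$ of their tiny jobs. There are polynomially many guesses. For the right guess, every non-empty group satisfies
$$\ell(\pi)+\frac{\epsilon}{n}\cdot\frac{S_\pi}{z_\pi}\le1 .$$

By Lemma 13 we find a schedule in which each group *as a whole* has the large sizes of $z_\pi$ copies of $\pi$ and tiny weight $S_\pi$. The second property lets us repair each group, through a theorem of Davies and McDiarmid [9].

**Lemma 14.** *In randomized polynomial time we can reschedule the jobs of a group so that each of its machines has pattern $\pi$ and tiny weight at most $S_\pi/z_\pi+n$.*

The additional weight $n$ costs at most $\epsilon$ per machine, and so does each of the two roundings. The makespan is therefore at most $1+3\epsilon$. This proves the second part of Theorem 3.

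## 6 Conclusion

We have improved the ratio for machine scheduling with matroid-constraints from $2-1/m$ to $5/3+\epsilon$. We have also given approximation schemes for a fixed number of machines, for fixed rank, and for gammoids. The running times are far from practical. For instance, our bound on the number of priority elements is doubly exponential in a power of $1/\epsilon$.

The main remaining question is whether there is a PTAS when the matroid and $m$ are both unrestricted. Our approach would need a version of Theorem 4 with relative error, to handle groups of very few machines, and a version of Lemma 12 for unbounded rank. It is also open whether there is an EPTAS for fixed $m$.

## A Proofs of Section 2

**Proof of Lemma 3.** We use two standard facts [20, Chapter 39].

- If $B'$ is a base of $N_i$, then the arcs coming from $N_i$ contain a perfect matching on $B\triangle B'$.
- If these arcs contain exactly one perfect matching on a set $C$, then $B\triangle C$ is a base of $N_i$.

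The first fact gives part 1.

Suppose a cycle $C$ is not exchangeable. Then one of the two matroids has a second perfect matching on $C$. Take this matching, the arcs of $C$, and another copy of the arcs of $C$ that come from the other matroid. The resulting digraph has all in-degrees and out-degrees equal to $2$, and it contains a chord of $C$.

The chord and a part of $C$ form a cycle that misses a vertex of $C$. Remove this cycle and split the remaining arcs into cycles. Together these cycles cover every vertex of $C$ exactly twice, and at most one of them contains all vertices of $C$.

Hence every vertex of $C$ lies on a cycle properly contained in $C$, which gives part 2. For part 3, suppose that $c(C)>0$ and that all cycles properly contained in $C$ have $c\le0$. Summing over the family gives $2c(C)\le c(C)$, a contradiction. ∎

## B Proofs of Section 3

**Proof of Lemma 4.** In both matroids, contract $B\cap Z$ and delete $Z\setminus B$. Let $r_1,r_2$ be the rank functions of the resulting minors. They depend only on $Z$ and $B\cap Z$. The set $B_0=B\setminus Z$ is a common base of the minors, and its exchange graph is $G(B)-Z$.

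Partition $E\setminus Z$ into $X$ and $Y$. No arc of $N_2$ goes from $X$ to $Y$ exactly if $r_2(X)=|B_0\cap X|$. No arc of $N_1$ goes from $X$ to $Y$ exactly if $r_1(Y)=|B_0\cap Y|$. In both equations "$\ge$" always holds. So no arc leaves $X$ if and only if $r_2(X)+r_1(Y)=|B_0|$.

This condition is the same for $B$ and $B'$. The sets that no arc leaves determine the strongly connected components. ∎

**Proof of Lemma 5.** Choose $s,t$ in a component $K$ such that every $s$–$t$ path has mass greater than $\eta$. For $e\in K$, let $a(e)$ be the least mass of an $s$–$e$ path, not counting $e$ itself. Let $I(e)=[a(e),a(e)+\mu(e))$. For a threshold $\tau$, partition $K$ into
$$X=\{e:a(e)+\mu(e)\le\tau\},\qquad Z'=\{e:\tau\in I(e)\},\qquad Y=\{e:a(e)>\tau\}.$$
Every arc $e\to f$ in $K$ satisfies $a(f)\le a(e)+\mu(e)$. So no arc goes from $X$ to $Y$.

The intervals have total length $\mu(K)\le1$. Hence some $\tau\in[\eta/3,2\eta/3]$ gives $|Z'|\le3/\eta$, and we fix this $\tau$. Let $x,z,y$ be the masses of $X,Z',Y$. The intervals of the vertices on a lightest $s$–$t$ path tile an interval $[0,D)$ with $D>\eta$. Therefore $x+z\ge\eta/3$ and $y+z\ge\eta/3$.

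After $Z'$ is deleted, each component inside $K$ lies in $X$ or in $Y$. So $\Phi$ drops by at least
$$(x+y+z)^2-x^2-y^2\ge(x+z)(y+z)\ge\eta^2/9 .\qquad∎$$

**Proof of Lemma 6.** Let $h=\lfloor3/\eta\rfloor$. Set $\eta_{h+1}=\eta$ and $\eta_i=\epsilon\eta_{i+1}^2/18$ for $i=h,\dots,1$. Each term is at most half the next, so
$$\sum_{l<i}\eta_l\le\epsilon\,\eta_i^2/9\qquad\text{for }1\le i\le h+1.\tag{1}$$

Start with $B^\circ=B^*$ and $Z=\emptyset$. As long as property 2 fails, perform the following round.

Let $B$ agree with $B^\circ$ on $Z$ and have $\operatorname{diam}(B,Z)>\eta$. Lemmas 4 and 5 give a set $Z'=\{z_1,\dots,z_g\}$ with $g\le h$ and
$$\Phi(B,Z\cup Z')\le\Phi(B^\circ,Z)-\eta^2/9.\tag{2}$$
Put $Z_i=Z\cup\{z_1,\dots,z_i\}$ and $B_0=B^\circ$. For $i=1,\dots,g$ we try to construct a common base $B_i$ that agrees with $B$ on $Z_i$ and has $\mu(B_i\triangle B_{i-1})\le\eta_i$.

*Case 1: $\operatorname{diam}(B_{i-1},Z_{i-1})\le\eta_i$.* If $z_i\notin B\triangle B_{i-1}$, put $B_i=B_{i-1}$. Otherwise, by Lemma 3(1), $z_i$ lies on a cycle of $G(B_{i-1})-Z_{i-1}$. Take a lightest path from $z_i$ to its predecessor on that cycle. It closes to a cycle through $z_i$ of mass at most $\eta_i$. By Lemma 3(2), this cycle contains an exchangeable cycle $C$ through $z_i$. Put $B_i=B_{i-1}\triangle C$.

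*Case 2: $\operatorname{diam}(B_{i-1},Z_{i-1})>\eta_i$.* Lemma 5 gives a set $Z''$ with $|Z''|\le3/\eta_i$ and
$$\Phi(B_{i-1},Z_{i-1}\cup Z'')\le\Phi(B_{i-1},Z)-\eta_i^2/9=\Phi(B^\circ,Z)-\eta_i^2/9 .$$
The equality holds by Lemma 4. We end the round and continue with the pair $(B_{i-1},Z_{i-1}\cup Z'')$.

If Case 2 never occurs, we continue with the pair $(B_g,Z\cup Z')$. By Lemma 4 its potential is $\Phi(B,Z\cup Z')$, so (2) applies.

In either case there is an index $i\le h+1$ such that the round lowers $\Phi(B^\circ,Z)$ by at least $\eta_i^2/9$ and changes $B^\circ$ by mass at most $\sum_{l<i}\eta_l$. By (1), the change is at most $\epsilon$ times the drop. Since $0\le\Phi\le1$, the total change over all rounds is at most $\epsilon$.

There are at most $9/\eta_1^2$ rounds, and each adds at most $h+3/\eta_1$ elements to $Z$. So we can take $z_0=(9/\eta_1^2)(h+3/\eta_1)$. ∎

**Proof of Lemma 7.** Let $\rho=b-w(B)$, so that $\epsilon\le\|\rho\|_2\le1$. Define
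$$g(e)=\begin{cases}\langle\rho,w(e)\rangle&\text{if }e\notin B,\\-\langle\rho,w(e)\rangle&\text{if }e\in B,\end{cases}\qquad c(e)=g(e)-\gamma\mu(e).$$
Then $|g(e)|\le\mu(e)$. Also
$$g(B\triangle B^\circ)=\|\rho\|_2^2\ge4\gamma\ge4\gamma\,\mu(B\triangle B^\circ).$$

*Existence of a light cycle.* We show that $G(B)-Z$ has a cycle with $\mu(C)\le\gamma$ and $c(C)>0$. By Lemma 3(1), $B\triangle B^\circ$ is a disjoint union of cycles of $G(B)-Z$. Keep those of mass at most $\gamma$ as they are. Every vertex has mass at most $\eta$ by the bound on the diameter. So the other cycles can be cut into paths with masses in $[\gamma/4,\gamma/2+\eta]$.

One of these cycles and paths, say $Q$, has $g(Q)\ge4\gamma\mu(Q)$, and hence $c(Q)\ge3\gamma\mu(Q)$. If $Q$ is a cycle, we are done. Otherwise its two ends lie in the same component, so $Q$ can be closed by a path of mass at most $\eta$. The resulting closed walk has mass at most $\gamma/2+2\eta\le\gamma$. Its $c$-value is at least
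$$3\gamma^2/4-(1+\gamma)\eta>0,$$
because $\eta=\gamma^2/2$ and $\gamma\le1/16$. The walk splits into cycles, and one of them has $c>0$.

*Computation.* Masses are positive multiples of $1/L$. So a dynamic program over start vertex, end vertex and mass finds a closed walk of mass at most $\gamma$ with $c>0$, and from it we get such a cycle $C$. While some $C-e$ contains a cycle with $c>0$, which the Bellman–Ford algorithm detects, replace $C$ by that cycle. The final $C$ is exchangeable by Lemma 3(3).

*Progress.* Let $B'=B\triangle C$ and $\Delta=w(B')-w(B)$. Then $\langle\rho,\Delta\rangle=g(C)>\gamma\mu(C)$ and $\|\Delta\|_2\le\mu(C)\le\gamma$. Therefore
$$\|\rho-\Delta\|_2^2\le\|\rho\|_2^2-2\gamma\mu(C)+\mu(C)^2\le\|\rho\|_2^2-\gamma\mu(C)\le\|\rho\|_2^2-\gamma/L .\qquad∎$$

**Proof of Lemma 8.** Let $n=2r$ with $r$ even, and let $p_j=j$. Let $\mathcal H$ be the family of $r$-sets of load exactly $P=n(n+1)/4$. It is closed under complements. It contains every union of $r/2$ pairs $\{j,n+1-j\}$, so $|\mathcal H|=2^{\Omega(n)}$.

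No two members of $\mathcal H$ differ by a single exchange. Hence, for every $\mathcal H'\subseteq\mathcal H$, the $r$-sets outside $\mathcal H'$ are the bases of a sparse paving matroid, in which all smaller sets are independent.

For $\mathcal H'=\mathcal H$ a schedule exists, namely $\{1,\dots,r\}$ and its complement. Every schedule then has makespan at least $P+1>(1+1/n^2)P$. Suppose an algorithm makes fewer than $|\mathcal H|/2$ queries on this instance. Then it queries neither $S$ nor $J\setminus S$ for some $S\in\mathcal H$. So it returns the same schedule for $\mathcal H'=\mathcal H\setminus\{S,J\setminus S\}$, where the optimum is $P$. ∎

## C Proofs of Section 4

**Proof of Lemma 9.** Let $J_s$ be the set of small jobs, and let
$$E=(J_s\times\{1\})\cup((J\setminus H)\times\{2\}).$$
Let $N_1$ allow one pair per job. Let $N_2$ be the direct sum of two matroids:

- on $J_s\times\{1\}$, the union of the $k$ matroids $(M/h)|J_s$ for $h\in H$;
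- on $(J\setminus H)\times\{2\}$, the union of $m-k$ copies of $M|(J\setminus H)$.

Matroid partitioning provides an independence oracle for $N_2$, and also the corresponding schedules. The rank of $N_1$ is $mr-k$, and the rank of $N_2$ is at most $k(r-1)+(m-k)r=mr-k$. An optimal schedule gives a common independent set of this size. So the common bases correspond exactly to the splits.

Set $w(j,1)=p_j$ and $w(j,2)=0$. The weight of a common base is then $p(A)$. The split $A^*$ of an optimal schedule satisfies both inequalities of the lemma with $\epsilon=0$. We distinguish three cases.

- If $k\le\epsilon(m-k)$, minimize $p(A)$ by weighted matroid intersection. The first inequality holds by comparison with $A^*$. The second holds because $p(J)\le m\le(1+\epsilon)(m-k)$.
- If $m-k\le\epsilon k$, maximize $p(A)$. The second inequality holds by comparison with $A^*$. The first holds because $p(J)\le m\le(1+\epsilon)k$.
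- Otherwise, both $k$ and $m-k$ are at least $\epsilon m/2$. Apply Theorem 4 with $d=1$ and accuracy $\epsilon^2/2$. The total weight is at most $m$, so the list contains a split with
$$|p(A)-p(A^*)|\le\epsilon^2m/2\le\epsilon\min\{k,m-k\}.$$
It satisfies both inequalities, and we find it by testing the list. ∎

**Proof of Lemma 10.** Let $h,h'$ be the two huge jobs, with $\delta=p_h-p_{h'}\in[0,1/3]$. Define
$$\omega(h)=\tfrac16+\tfrac\delta2\in[\tfrac16,\tfrac13],\qquad\omega(h')=\tfrac16-\tfrac\delta2\in[0,\tfrac16],$$
and $\omega(j)=p_j$ for the small jobs. Both huge jobs have been shrunk by the same amount. So whenever they are separated, the two loads differ by exactly as much as the two $\omega$-weights. With $a=\omega(B\cup B')/2$, it suffices to separate $h$ and $h'$ so that one side has $\omega$-weight within $1/3$ of $a$.

All $\omega$-weights lie in $[0,1/3]$. By Lemma 1 we find a partition into bases $D,D'$ with $|\omega(D)-a|\le1/6$. If it separates $h$ and $h'$, we are done.

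Otherwise assume $h,h'\in D$, and put $t=\omega(D)-a\in[-1/6,1/6]$. Choose $x=h$ if $t\ge0$, and $x=h'$ if $t<0$. In both cases $t-\omega(x)\in[-1/3,0]$.

By Lemma 2 we can exchange $x$ with some $y\in D'$, and $y$ is small. This separates the huge jobs, and
$$\omega(D-x+y)-a=t-\omega(x)+\omega(y)\in[-1/3,1/3].\qquad∎$$

## D Proofs of Section 5

**Proof of Lemma 11.** We maintain a list of *items* that cover $J$. An item is either a priority job or a triple $(s,F,G)$, where $s$ is a size and $G\subsetneq F$ are flats. The triple covers the jobs of size $s$ in $F\setminus G$. Let $k$ be the number of items created so far.

We keep the invariant that $G$ is spanned by jobs of size $s$ that are not $N(k)$-swappable in $F$. Increasing $k$ preserves this invariant. We start with one triple $(s,J,\emptyset)$ for each size. Here $\emptyset$ is a flat because $M$ has no loops.

*Refinement.* Suppose a triple $(s,F,G)$ covers a job $e$ that is not $N(k)$-swappable in $F$. Let $G'$ be the closure of $G+e$.

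- If $G'\ne F$, replace the triple by $(s,F,G')$ and $(s,G',\emptyset)$.
- If $G'=F$, then $F$ is spanned by at most $r$ jobs $e_i$ of size $s$ that are not $N(k)$-swappable in $F$. Every $f\in F$ of size $s$ lies in some $D(e_i,F)$, since otherwise $f\in F\subseteq R(f)$. So these jobs are covered by at most $rN(k)$ pieces of $F$. If $F$ has rank $1$, replace the triple by these pieces as priority jobs. Otherwise, replace it by the triples $(s,F',\emptyset)$ for the non-empty pieces $F'$.

When no refinement applies, assign every job to one item that covers it. This gives the required classes.

*Number of steps.* Give a triple the level $(\operatorname{rk}F,\operatorname{rk}F-\operatorname{rk}G)$ and a priority job the level $(0,0)$, and order levels lexicographically. Each step replaces one item by at most $rN(k)$ items of lower level.

Consider the vector that counts the items on each level, listed from the highest level down. It decreases lexicographically in each step, so every run is finite. For given $k$ and a given vector, there are only finitely many possibilities for the next step. By König's lemma the tree of all such runs is finite. It depends only on $r$, $q$ and $N$, and exploring it yields a computable bound $k_0$.

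*Testing swappability.* In rank $1$ we count the jobs of $D(e,F)$. In larger rank, keep $N(k)$ independent sets of size less than $\operatorname{rk}F$, all initially empty. Take a job of $D(e,F)$ that none of them spans, and branch on the set that receives it. This finds a cover by $N(k)$ pieces if one exists. The search tree has depth at most $rN(k)$ and branching at most $N(k)$. ∎

**Proof of Lemma 12.** Let $\Gamma(k)=(2kr+1)^k$, and apply Lemma 11 with $N(k)=r(r+1)\Gamma(k)+1$.

*The relaxed step.* A *type* is a multiset of classes $C_1,\dots,C_r$. It is *valid* if there is a base $\{x_1,\dots,x_r\}$ with $x_a\in F_{C_a}$ for all $a$. This can be tested by matroid intersection. In any schedule, the classes of the jobs on a machine form a valid type, and this type determines the pattern.

Let $y$ and $y^*$ count the machines of each valid type in the given schedule and in an optimal one. Let the matrix $A$ record how often each class occurs in each valid type. Then $A(y^*-y)=0$, and $A$ has at most $k$ rows and entries in $\{0,\dots,r\}$.

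By the bound on Graver bases in [11], every integer vector in the kernel of such a matrix is a sum of integer kernel vectors that agree with it in sign and have $1$-norm at most $\Gamma(k)$. We apply this to $y^*-y$. The number of overloaded machines is linear in $y$, so one summand $g$ lowers it, and $y+g\ge0$. We find a kernel vector $g$ with these properties by enumeration.

For each type $\tau$ with $g_\tau<0$, pick $-g_\tau$ machines of that type. Since $Ag=0$ and every type has $r$ members, we can redistribute the jobs of the picked machines among them so that $g_\tau$ of them have type $\tau$, for each $\tau$ with $g_\tau>0$. This lowers the number of overloaded machines, but it may violate independence. Mark the picked machines as *touched*.

*The repair.* Consider a picked machine with jobs $e_a\in C_a$, and a base $\{x_1,\dots,x_r\}$ that witnesses the validity of its type. For $a=1,\dots,r$ we replace $x_a$ by the job that the machine will finally hold in position $a$. Throughout, $\{x_1,\dots,x_r\}$ remains a base.

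If $e_a$ is a priority job, then $x_a$ is equal or parallel to it, and we set $x_a:=e_a$.

Otherwise let $F=F_{C_a}$, and let $F'$ be the intersection of $F$ with the closure of the other $r-1$ elements of the base. Since $x_a\notin F'$, the flat $F'$ is empty or a piece of $F$. At most $(r+1)\Gamma(k)$ machines are ever touched, and they hold at most $N(k)-1$ jobs. Every job of $F$ lies in a piece of $F$. Since $e_a$ is $N(k)$-swappable, there is a job $f\in D(e_a,F)\setminus F'$ on an untouched machine.

Swap $e_a$ and $f$, mark that machine as touched, and set $x_a:=f$. That machine still holds a base, because $e_a\notin R(f)$. The elements $x_1,\dots,x_r$ still form a base, because $f\in F\setminus F'$. No pattern changes, because $e_a$ and $f$ have the same size.

After $r$ steps the picked machine holds exactly the base $\{x_1,\dots,x_r\}$. Repairing all picked machines in this way gives the required schedule. ∎

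**Proof of Lemma 13.** Encode each vector $u(j,i)$ as one integer in base $n^2+1$. These integers are polynomially bounded, and sums over $n$ jobs cause no carries. On $J\times\{1,\dots,m\}$, let $A_1$ be the $n$-row matrix of the partition matroid that allows one pair per job. Let $A_2$ represent the direct sum of $m$ copies of $M$. Let $R$ be a matrix of variables with $n$ columns. By the Cauchy–Binet formula,
$$\det\bigl(A_1\operatorname{diag}(x_et^{u(e)})A_2^{\top}R\bigr)=\sum_{|S|=n}\det A_1[S]\cdot\det\bigl(A_2[S]^{\top}R\bigr)\cdot t^{u(S)}\prod_{e\in S}x_e .$$
The term of $S$ is non-zero exactly if $S$ is a schedule, and different terms cannot cancel.

We test whether the coefficient of $t^U$ vanishes by substituting random values for $x$ and $R$ and interpolating in $t$, over an extension field if necessary. Deleting pairs one at a time, as long as the coefficient stays non-zero, yields a schedule. ∎

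**Proof of Lemma 14.** We use the following theorem of Davies and McDiarmid [9]. If a set can be partitioned into $z$ independent sets in each of two strongly base orderable matroids, then it can be partitioned into $z$ common independent sets.

Let the group have $z$ machines, job set $A$ and tiny weight $S$. Divide the large jobs of each size into blocks of exactly $z$ jobs. Sort the tiny jobs by decreasing weight and cut them into consecutive blocks of $z$ jobs, where the last block may be shorter. Apply the theorem to $M|A$ and to the partition matroid that allows one job per block. Both are strongly base orderable.

Each of the resulting $z$ sets contains exactly one job from every full block, so it has pattern $\pi$. Its job from the first tiny block weighs at most $n$. Its job from any later tiny block weighs at most the average of the preceding block. So its tiny weight is at most $S/z+n$. One of the sets has tiny weight at least $S/z$.

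Hence $A$ has a schedule on $z$ machines in which the first machine has pattern $\pi$ and tiny weight in $[S/z,S/z+n]$. Lemma 13 finds such a schedule if we let $u$ count only the jobs of the first machine and try every weight in this interval.

Fix the first machine. The remaining jobs form $z-1$ independent sets, have the large sizes of $z-1$ copies of $\pi$, and have average tiny weight at most $S/z$. The lemma follows by induction on $z$. ∎
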